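\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Herm}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\epsilon}{\varepsilon}
\def\F{\mathbb{F}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calH{\mathcal{H}}
\def\calS{\mathcal{S}}
\def\calW{\mathcal{W}}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\title{On affine spaces of invertible symmetric\\ and Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a division algebra with involution, of finite dimension $d$ over the field $\F$ of its central fixed elements. Let $\epsilon=\pm1$, and let $e$ be the dimension of $\{a+\epsilon\overline a \mid a\in D\}$. We prove, with no assumption on $\F$, that the largest affine spaces of invertible $n$-by-$n$ matrices of the form $X+\epsilon X^\star$ have dimension $d\lfloor n^2/4\rfloor+(e-1)\lceil n/2\rceil$. When $e>0$ and $\F$ is infinite with characteristic other than $2$, we determine the spaces of that dimension, up to one block of size at most $3$. These results answer, in those ranges, two questions of de Seguins Pazzis on central simple algebras with involution.
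\end{abstract}

\section{Introduction}

Let $\F$ be a field, and $D$ be a division algebra of finite dimension $d$ over $\F$, with an involution $a\mapsto\overline a$ whose central fixed elements are exactly those of $\F$. Fix $\epsilon=\pm1$ and put
$$D^+:=\{a+\epsilon\overline a\mid a\in D\},\qquad D^-:=\{a\in D : a+\epsilon\overline a=0\},\qquad e:=\dim_\F D^+.$$
Let $V$ be a right vector space of dimension $n$ over $D$. We write $\calH(V)$ for the $\F$-vector space of the biadditive maps $b:V^2\to D$ such that
$$b(x,ya)=b(x,y)\,a,\qquad b(y,x)=\epsilon\,\overline{b(x,y)},\qquad b(x,x)\in D^+$$
(the last condition is automatic in characteristic other than $2$). Their Gram matrices make up the space $\Herm_n:=\{X+\epsilon X^\star\mid X\in\Mat_n(D)\}$, of dimension $N_n:=d\binom n2+en$. Thus $(d,e)=(1,1)$ for symmetric matrices in characteristic other than $2$, and $(d,e)=(2,1)$ for Hermitian matrices over a quadratic extension. The case $e=0$ is that of alternating matrices, and there we take $n$ even.

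Call an affine subspace of $\calH(V)$ \textbf{regular} if all its elements are non-degenerate. We study two problems:
\begin{enumerate}[(1)]
\item How large can the dimension of a regular space be?
\item Which regular spaces have the largest dimension? We call them \textbf{optimal}.
\end{enumerate}

For square matrices with no symmetry condition, the answers are in \cite{Quinlan,dSPrank} and \cite{dSPnonsing}. They were extended to simple algebras over large enough fields in \cite{dSPunits}. For alternating matrices and $|\F|\geq n-1$, de Seguins Pazzis solved (1) in \cite{dSPalt} and (2) in \cite{dSPsymp}. For symmetric matrices over an algebraically closed field, both problems are about spaces of nilpotent matrices \cite{MR,KO,dSPGerst}, and the real case of (1) is treated in \cite{Rubei}.

In the introduction of \cite{dSPsymp}, the two problems are raised for the symmetric and for the alternating elements of an arbitrary central simple algebra with involution. The author doubts that reasonable general answers exist, and the case of symmetric matrices is already left open. That question is the one we have just stated. Indeed, such an algebra is isomorphic to some $\Mat_n(D)$ with an involution $\sigma(X)=G^{-1}X^\star G$, where $G^\star=\pm G$ \cite[Theorems 3.1 and 4.2]{KMRT}, and left multiplication by $G$ takes each space $\{X\pm\sigma(X)\}$ onto a space $\Herm_n$. This misses only the symmetric elements for involutions of the first kind in characteristic $2$.

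Our first result solves (1) over every field. Set
$$\delta_n:=d\Bigl\lfloor\frac{n^2}4\Bigr\rfloor+(e-1)\Bigl\lceil\frac n2\Bigr\rceil,\qquad
c_n:=N_n-\delta_n=d\Bigl\lfloor\frac{(n-1)^2}4\Bigr\rfloor+e\Bigl\lfloor\frac n2\Bigr\rfloor+\Bigl\lceil\frac n2\Bigr\rceil.$$

\begin{theo}\label{theo:dim}
The optimal subspaces of $\calH(V)$ have dimension $\delta_n$.
\end{theo}

\begin{cor}\label{cor:rank}
Let $0\leq r\leq n$, with $r$ even if $e=0$. The least codimension of an affine subspace of $\calH(V)$ whose elements all have rank at least $r$ is $c_r$.
\end{cor}

We now give two constructions of regular spaces of dimension $\delta_n$. The first one, with its notation, is carried over from \cite{dSPsymp}. For affine spaces of invertible matrices $\calW\subseteq\Mat_k(D)$ and $\calC\subseteq\Herm_{n-2k}$, the space
$$\calW\bullet\calC:=\left\{\begin{bmatrix}0&0&W\\0&C&B\\ \epsilon W^\star&\epsilon B^\star&A\end{bmatrix}\ \middle|\ W\in\calW,\ C\in\calC,\ B\in\Mat_{n-2k,k}(D),\ A\in\Herm_k\right\}$$
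is regular. Putting $\omega_k:=d\binom k2+k(d-1)$, we have
\begin{equation}\label{eq:wing}
\delta_n=\omega_k+\delta_{n-2k}+(N_{n-k}-N_{n-2k}),
\end{equation}
so $\calW\bullet\calC$ has dimension $\delta_n$ if $\dim\calW=\omega_k$ and $\dim\calC=\delta_{n-2k}$. This can always be arranged with $k=\lfloor n/2\rfloor$. Let $\calW$ consist of the upper-triangular matrices with diagonal entries in an affine hyperplane of $D$ that avoids $0$. If $n$ is odd, let $\calC$ be an affine hyperplane of $D^+$ that avoids $0$.

For the second construction, we assume that $e>0$ and that $\F$ has characteristic other than $2$. Multiplying all the forms by a constant, we may and will assume in that setting that
\begin{quote}
(N)\quad the involution is the standard one if $D$ is a quaternion algebra over $\F$, and $\epsilon=-1$ if $D$ is a quadratic extension of $\F$.
\end{quote}
Suppose that $D$ is a composition algebra, that is $\F$, a quadratic extension of $\F$ or a quaternion algebra over $\F$. Denote by $\Tr:D\to\F$ the reduced trace. For a $D$-linear endomorphism $P$ of $V$, polarization gives
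\begin{align*}
\calA_P&:=\{s\in\calH(V): \forall v,\ \Tr s(v,Pv)=0\}\\
&\phantom{:}=\{s\in\calH(V): \forall v,w,\ s(v,Pw)+\epsilon\, s(Pv,w)=0\}.
\end{align*}
Call $P$ \textbf{balanced} if $P^2\in\F^\times$ and $V$ has a basis made of vectors $x_1,Px_1,\dots,x_m,Px_m$, together with a vector $u$ such that $Pu\in uD$ if $n$ is odd. If $P$ is balanced, $b\in\calH(V)$, and the quadratic form $v\mapsto\Tr b(v,Pv)$ is nonisotropic, we say that $b+\calA_P$ is of \textbf{nonisotropic type}. Such a space is regular, because all its elements give the same quadratic form.

To define an element $s$ of $\calA_P$, one chooses freely the matrix $(s(x_i,x_j))$ in $\Herm_m$ and the skew-Hermitian matrix $(s(x_i,Px_j))$, which gives $N_m+\omega_m=\delta_{2m}$ parameters. If $n$ is odd, one also chooses the $s(x_i,u)$ in $D$, and $s(u,u)$ in a hyperplane of $D^+$. So the dimension is $\delta_n$. The real matrices $\left[\begin{smallmatrix}I_m&B\\B^T&-I_{n-m}\end{smallmatrix}\right]$ are the simplest example.

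As in \cite{dSPsymp}, a subspace $U$ of $V$ is \textbf{adapted} to a regular space $\calS$ if its orthogonal $U^{\bot_b}$ includes $U$ and is the same for all $b\in\calS$. We call $\calS$ \textbf{irreducible} if only $\{0\}$ is adapted to it. Here is our answer to (2).

\begin{theo}\label{theo:structure}
Assume that $\F$ is infinite with characteristic other than $2$, that $e>0$, and that \emph{(N)} holds. Let $\calS$ be an optimal subspace of $\calH(V)$.
\begin{enumerate}[(a)]
\item In some basis, $\calS$ is represented by $\calW\bullet\calC$, where $\calW\subseteq\GL_k(D)$ has dimension $\omega_k$ and $\calC$ is optimal and irreducible. The integer $k\geq0$, the equivalence class of $\calW$ and the congruence class of $\calC$ depend only on $\calS$.
\item If $\calS$ is irreducible and $n\geq4$, then $D$ is a composition algebra and $\calS$ is of nonisotropic type.
\end{enumerate}
\end{theo}

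The spaces $\calW$ in (a) are those classified in \cite{dSPnonsing,dSPunits}. The bound $n\geq4$ cannot be lowered (Section \ref{sec:open}).

We add two complements to Theorem \ref{theo:dim}. The first one shows that, for symmetric matrices in characteristic $2$, the answer to (1) does depend on the field. The second one removes the cardinality assumption from the dimension theorem of \cite{dSPunits}.

\begin{theo}\label{theo:char2}
Assume that $\F$ has characteristic $2$ and $|\F|>2$. Let $j_n$ be the least non-negative integer such that $n-2j_n\leq[\F:\F^2]$. The largest affine spaces of invertible symmetric matrices of $\Mat_n(\F)$ have dimension $\lfloor n^2/4\rfloor$ if $\F$ is perfect, and $\binom n2-j_n^2$ otherwise.
\end{theo}

\begin{theo}\label{theo:units}
Let $D/\F$ be any extension of finite fields, of degree $d$. The largest $\F$-affine subspaces of $\GL_n(D)$ have dimension $\omega_n$.
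\end{theo}

Over infinite fields, our proof of Theorem \ref{theo:dim} develops the induction of \cite{dSPalt}. Over finite fields we use an analogue of the adapted vectors of \cite{dSPrank}, whose existence we obtain by double counting. For Theorem \ref{theo:structure}, we normalize the Taylor expansion of a polynomial map attached to $\calS$ until its linear part yields $P$. This is in the spirit of the rigidity proofs of projective differential geometry \cite{Landsberg}.

\section{Technical lemmas}\label{sec:lemmas}

In general, $\Tr:D\to\F$ is the reduced trace followed by the trace from the center of $D$ to $\F$. The pairing $\Tr(aa')$ is symmetric and non-degenerate, and $\Tr\overline a=\Tr a$. Unless stated otherwise, subspaces of $V$ are $D$-subspaces. We identify $\calH(V/U)$ with the space of forms whose radical includes $U$.

For $x,y\in V$, let $x\cdot y$ be the linear form $b\mapsto\Tr b(x,y)$ on $\calH(V)$. Then
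\begin{equation}\label{eq:rules}
y\cdot x=\epsilon\,x\cdot y,\qquad (xa)\cdot y=x\cdot(y\overline a),\qquad x\cdot y=0\Leftrightarrow y\in xD^-\quad(x\neq0).
\end{equation}
The last rule holds because $b(x,y)$ is arbitrary when $y\notin xD$, and $D^-$ is the orthogonal of $D^+$ for the trace pairing. The space $x\cdot V$ is the annihilator of $\calH(V/xD)$. It has dimension $(n-1)d+e$ if $x\neq0$.

Let $\calS$ be a regular space. We use the following notation throughout:
\begin{itemize}
\item $S$ is the translation vector space of $\calS$, and $S_U:=S\cap\calH(V/U)$;
\item $T$ is the annihilator of $S$ in the dual of $\calH(V)$;
\item $\ell(t)$ is the constant value of $t\in T$ on $\calS$;
\item $\tau(x):=\dim(T\cap x\cdot V)$.
\end{itemize}

\begin{lemme}\label{lem:dual}
Let $x\in V\smallsetminus\{0\}$. There is $y\in V$ such that $x\cdot y\in T$ and $\ell(x\cdot y)=1$. In particular $\tau(x)\geq1$. Moreover, if $n\geq2$,
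\begin{equation}\label{eq:tau}
\dim S=\delta_n-\delta_{n-2}+1-\tau(x)+\dim S_{xD}.
\end{equation}
\end{lemme}

\begin{proof}
Let $b\in\calS$. By regularity $b\notin S+\calH(V/xD)$, so some element of $T\cap x\cdot V$ takes the value $1$ at $b$. Next, $S_{xD}$ has codimension $(n-1)d+e-\tau(x)$ in $S$, and $\delta_n-\delta_{n-2}=(n-1)d+e-1$.
\end{proof}

\begin{lemme}\label{lem:red}
Let $b\in\calS$ and $U$ be a subspace of $V$. View $E:=U^{\bot_b}/(U\cap U^{\bot_b})$ as a subspace of $V/U$. The forms in $b+S_U$ induce a regular subspace of $\calH(E)$. In particular, if $b$ is non-degenerate on $U$, then $S_U$ is the translation vector space of a regular subspace of $\calH(V/U)$.
\end{lemme}

\begin{proof}
Every $b_1\in b+S_U$ is non-degenerate and satisfies $U^{\bot_{b_1}}=U^{\bot_b}$. Hence its restriction to $U^{\bot_b}$ has radical $U\cap U^{\bot_b}$.
\end{proof}

When $\F$ is infinite, we view $V$ as an affine space over $\F$. A property holds for \emph{generic} $v$ if it holds on a non-empty Zariski-open subset.

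\begin{lemme}\label{lem:scalar}
Assume that $\F$ is infinite and $n\geq2$. Let $g:V\to V$ be $\F$-linear, with $g(v)\in vD$ for generic $v$. Then $g:v\mapsto v\alpha$ for some $\alpha\in D$, which is central if $g$ is $D$-linear.
\end{lemme}

\begin{proof}
Linear dependence over $D$ is a closed condition, so $g(v)=v\alpha_v$ for all $v\neq0$. Expanding $g(v+w)$ gives $\alpha_v=\alpha_w$ when $v,w$ are independent. When they are dependent, compare both with a third vector. The last claim is clear.
\end{proof}

Finally, note that
\begin{equation}\label{eq:step}
\delta_n\geq\delta_{n-1}+d\qquad\text{if $e>0$ and $n\geq2$.}
\end{equation}

\section{Affine subspaces of non-degenerate forms over infinite fields}\label{sec:inf}

Let $\F$ be infinite and $\calS$ be regular. We prove that $\dim S\leq\delta_n$ by induction on $n$. This is clear for $n\leq1$, so let $n\geq2$.

Consider a system of linear equations whose coefficients are polynomials in $z\in V$. Comparing ranks over the function field shows that either it has no solution for generic $z$, or it has a solution that is rational in $z$. By Lemma \ref{lem:dual}, and after clearing denominators, we get a polynomial map $Y:V\to V$ such that $z\cdot Y(z)\in T$ for all $z$, and $\ell(z\cdot Y(z))\neq0$ for generic $z$.

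Fix $x\in V$ and write $Y(x+v)=\sum_jY_j(v)$, with $Y_j$ homogeneous of degree $j$. Put $y:=Y_0=Y(x)$. Every homogeneous component of $(x+v)\cdot Y(x+v)$ takes its values in $T$, that is
\begin{equation}\label{eq:taylor}
\forall j\geq0,\ \forall v\in V,\quad v\cdot Y_j(v)+x\cdot Y_{j+1}(v)\in T.
\end{equation}

A vector $z$ is nonisotropic for all the forms in $\calS$ if and only if some $a\in D$ satisfies $z\cdot za\in T$ and $\ell(z\cdot za)=1$. This is again a linear system, so one of two cases occurs.

\medskip\noindent\textbf{Case 1: A generic vector is nonisotropic for all the forms in $\calS$.}\\
Then $e>0$. There are a polynomial map $a:V\to D$ with $z\cdot za(z)\in T$ for all $z$, and a vector $x$ with $\ell(x\cdot xa(x))\neq0$. Put $a_0:=a(x)$, so that $a_0\notin D^-$. By \eqref{eq:rules}, the linear part of the expansion at $x$ reads
$$\forall v\in V,\quad x\cdot\bigl(v(a_0+\epsilon\overline{a_0})+xa_1(v)\bigr)\in T$$
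for some $a_1(v)\in D$. So every $s\in S$ with $s(x,x)=0$ lies in $S_{xD}$. The values $s(x,x)$, for $s\in S$, lie in a proper subspace of $D^+$. By Lemma \ref{lem:red}, induction and \eqref{eq:step},
$$\dim S\leq e-1+\delta_{n-1}<\delta_n.$$

\noindent\textbf{Case 2: A generic vector is isotropic for some form in $\calS$.}\\
Take $x$ generic and $b\in\calS$ with $b(x,x)=0$. As $b(x,y)\neq0$, the space $\Pi_x:=xD+yD$ is a plane on which $b$ is non-degenerate. By \eqref{eq:taylor} with $j=0$, we have $S_{xD}=S_{\Pi_x}$. This space has dimension at most $\delta_{n-2}$ by Lemma \ref{lem:red} and induction. Then \eqref{eq:tau} gives $\dim S\leq\delta_n+1-\tau(x)\leq\delta_n$.

\medskip
This proves Theorem \ref{theo:dim} for infinite fields. We record what equality implies.

\begin{lemme}\label{lem:generic}
Assume that $\F$ is infinite, $n\geq2$ and $\calS$ is optimal. For generic $x$, the space $S_{\Pi_x}$ is the translation vector space of an optimal subspace of $\calH(V/\Pi_x)$, and
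\begin{equation}\label{eq:G}
Y(x)\notin xD,\qquad\{w\in V:x\cdot w\in T\}=Y(x)\F\oplus xD^-.
\end{equation}
\end{lemme}

\section{Affine subspaces of non-degenerate forms over finite fields}\label{sec:fin}

Here $q:=|\F|$ and $Q:=|D|=q^d$ are finite, so $D$ is commutative. A \emph{point} is a $1$-dimensional subspace. An $m$-dimensional space has $[m]:=\frac{Q^m-1}{Q-1}$ points. We start with Theorem \ref{theo:units}, where the count takes its simplest form.

\begin{proof}[Proof of Theorem \ref{theo:units}]
The dimension $\omega_n$ was attained in the introduction. Let $\mathrm{id}+S$ be an $\F$-affine space of automorphisms of $V$. For every point $vD$ we have $v\notin Sv$, so there is a non-zero $D$-linear form $f_v$ with $\Tr f_v(Sv)=0$.

Suppose that, for every point $xD$, there is a $d$-dimensional subspace $W_x$ of $S$ whose elements have their range in $xD$. The map $s\in W_x\mapsto f_v(s(v))\in D$ is not onto, hence not injective. So if $f_v(x)\neq0$, then $v$ is in the kernel of a non-zero element of $W_x$. Counting these pairs of points gives $[n]\,Q^{n-1}\leq[n]\,(Q-1)[n-1]$, which is false.

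So, for some $x\neq0$, the elements of $S$ with range in $xD$ form a space of dimension less than $d$. The elements of $\mathrm{id}+S$ that stabilize $xD$ have codimension at most $(n-1)d$, and they induce automorphisms of $V/xD$. By induction, $\dim S\leq(n-1)d+(d-1)+\omega_{n-1}=\omega_n$.
\end{proof}

We return to a regular space $\calS\subseteq\calH(V)$. Now $(d,e)$ is $(1,0)$, $(1,1)$ or $(2,1)$. When $e=1$, we scale the forms so that $\epsilon=1$ and $D^+=\F$. For a hyperplane $H$ of $V$, let $S^H$ be the space of all $s\in S$ that vanish on $H\times H$.

\begin{lemme}\label{lem:hyper}
If $n\geq3$, then $\dim S^H<d$ for some hyperplane $H$.
\end{lemme}

\begin{proof}
Suppose not, and choose a $d$-dimensional subspace $W_H\subseteq S^H$ for every $H$. For every point $vD$, choose $y_v$ as in Lemma \ref{lem:dual}. Call $vD$ \emph{special} if $y_v\in vD$, and call $H$ \emph{special} if it is the radical of an element of $S$. Let $\alpha$ and $\beta$ be the numbers of special points and of special hyperplanes.

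There are $([n]-\alpha)Q^{n-2}$ pairs $(vD,H)$ with $v\in H$ and $y_v\notin H$. For such a pair, the map $s\in W_H\mapsto s(v,y_v)$ takes its values in $\Ker\Tr$, so it is not injective. Thus $v$ is in the radical of a non-zero element of $W_H$.

If $H$ is not special, these radicals meet $H$ in one hyperplane of $H$ if $d=1$, and in at most $q+1$ hyperplanes of a pencil if $d=2$. They cover at most $\theta Q^{n-2}$ points of $H$, where
$$\theta:=\frac{[n-2]}{Q^{n-2}}\quad(d=1),\qquad\theta:=\frac{[n-3]+(q+1)Q^{n-3}}{Q^{n-2}}\quad(d=2).$$
In both cases $\theta<\frac1{q-1}$. We bound the contribution of a special hyperplane by $[n-1]$, and obtain
\begin{equation}\label{eq:count}
\alpha+\eta\beta\geq(1-\theta)[n],\quad\text{where $\eta=1$ if $d=1$, and $\eta=1-\tfrac1q$ if $d=2$.}
\end{equation}
If $e=0$, then $\alpha=\beta=0$ and this is absurd. So $e=1$.

Let us bound $\beta$. Fix $b\in\calS$. The hyperplane $x^{\bot_b}$ is special if and only if $r_x:(v,w)\mapsto b(v,x)b(x,w)$ belongs to $S$. In that case $b(x,x)=0$, as otherwise $x$ is in the radical of $b-b(x,x)^{-1}r_x$. If $r_x,r_{x'}\in S$ and $b(x,x')=1$, then $x+x'$ is in the radical of $b-r_x-r_{x'}$. So all these vectors span a totally isotropic subspace, and $\beta\leq[\lfloor n/2\rfloor]$.

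Let us bound $\alpha$. Call $vD$ a \emph{base point} if $s(v,v)=0$ for all $s\in S$, and let $z$ be the number of base points. A special point is a base point with $b(v,v)\neq0$. A special hyperplane contains all the base points. Let $H$ be non-special and $w\notin H$. The base points outside $H$ are spanned by vectors $w+v$, with $v\in H$, such that
$$\forall s\in W_H,\quad s(w,w)+s(w,v)+\overline{s(w,v)}=0.$$
These are $d$ affine equations over $\F$ with independent linear parts, so they have $Q^{n-2}$ solutions. Each point lies outside $Q^{n-1}$ hyperplanes, whence
\begin{equation}\label{eq:base}
\alpha\leq z\leq\frac{[n]-\beta}Q\cdot
\end{equation}
If $q\geq3$, then $\alpha\leq\frac13[n]$, $\beta\leq[n-2]<\frac19[n]$ and $1-\theta>\frac12$. This contradicts \eqref{eq:count}.

There remains the case $q=2$, $Q=4$. Every $b_1\in\calS$ has an orthonormal basis, so $\sum_{v\in V}(-1)^{b_1(v,v)}=(-2)^n$. Let $z_i$ be the number of base points with $b(v,v)=i$. Averaging over $b_1$ gives $1+3z_0-3z_1=(-2)^n$. Hence $\alpha\leq z_1\leq\frac z2+\frac{2^n+1}6$. Using \eqref{eq:base} and $3\beta\leq2^n-1$, we find
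$$\alpha+\frac\beta2\leq\frac{[n]}8+\frac{7\cdot2^n+1}{24},\qquad\text{while}\qquad(1-\theta)[n]=\frac{[n]}6+\frac{[n]}{3\cdot4^{n-2}}\geq\frac{[n]}6+\frac74\cdot$$
So \eqref{eq:count} yields $[n]+41\leq7\cdot2^n$. This fails for $n=3$ and $n=4$, where $[n]$ is $21$ and $85$. It fails for $n\geq5$ because then $[n]>8\cdot2^n$.
\end{proof}

We can now prove that $\dim S\leq\delta_n$ by induction. The cases $n\leq1$ and $(n,e)=(2,0)$ are clear. If $(n,e)=(2,1)$, we must exclude $\dim T=1$. In that event Lemma \ref{lem:dual} would show that $T$ annihilates all the degenerate forms, and these span $\calH(V)$.

Let $n\geq3$, and take $H$ from Lemma \ref{lem:hyper}. If all the forms in $\calS$ are non-degenerate on $H$, then $e>0$ and $\dim S\leq d-1+\delta_{n-1}<\delta_n$. Otherwise, there is $x\in H\smallsetminus\{0\}$ for which $\{b\in\calS:b(x,H)=0\}$ is non-empty. This space has codimension at most $(n-2)d+e$ in $\calS$. Its elements satisfy $x^{\bot_b}=H$, so they induce non-degenerate forms on $H/xD$. Therefore
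$$\dim S\leq(n-2)d+e+\delta_{n-2}+(d-1)=\delta_n,$$
and Theorem \ref{theo:dim} is proved.

\section{Forms with rank bounded below, and symmetric matrices in characteristic 2}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
We use Meshulam's argument \cite{Meshulam}. In the given space, take a form of least rank $r'\geq r$, with radical $R$. The intersection of the space with $\calH(V/R)$ is regular in $\calH(V/R)$, so the codimension is at least $c_{r'}\geq c_r$. For equality, take all the forms whose restriction to a fixed $r$-dimensional subspace lies in a given optimal space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:char2}]
Let $\sigma_n$ be the stated value, and put $g_n:=\binom n2-j_n^2$. The first construction of the introduction gives the dimension $\lfloor n^2/4\rfloor$. To reach $g_n$, fix a diagonal made of $2j_n$ zeros followed by elements that are linearly independent over $\F^2$. Require the upper-left block of size $2j_n$ to lie in an optimal space of alternating matrices. A vector in the kernel of such a symmetric matrix is isotropic, hence supported in the first $2j_n$ coordinates, hence zero.

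One checks that $\sigma_n\geq g_n$ and $\sigma_n\geq\sigma_{n-2}+n-1$ for $n\geq2$; for imperfect fields this uses $2j_n\leq n-1$. Let $\calS$ be an affine space of non-degenerate symmetric forms, with $n\geq2$.

Suppose first that $S$ consists of alternating forms, and let $b\in\calS$. The zeros of the additive map $x\mapsto b(x,x)$ form a subspace $R$ of codimension at most $[\F:\F^2]$. Let $\pi$ be a projector with kernel $R$, and subtract the form $b(\pi\,\cdot,\pi\,\cdot)$ from every element of $\calS$. The resulting forms are alternating, and their values on $R\times V$ have not changed. So their rank is at least $\dim R$, hence at least $2j_n$. By Corollary \ref{cor:rank}, $\dim S\leq g_n$.

Suppose now that $S$ contains a non-alternating form. Section \ref{sec:lemmas} holds for the space of all symmetric forms, with $d=e=1$, $D^+:=\F$ and $D^-:=\{0\}$. In Sections \ref{sec:inf} and \ref{sec:fin}, the original definition of $D^\pm$ was used only in Case 1 and for \eqref{eq:base}. If $\F$ is infinite, we are in Case 2, and induction gives $\dim S\leq n-1+\sigma_{n-2}$. If $\F$ is finite, the base points lie in a hyperplane. So $\alpha\leq\frac13[n]$ still holds, and Section \ref{sec:fin} gives $\dim S\leq\lfloor n^2/4\rfloor$ by induction.
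\end{proof}

\section{Affine subspaces of non-degenerate forms with the critical dimension}

We now prove Theorem \ref{theo:structure}, whose assumptions are in force.

Let $U$ be an adapted subspace, of dimension $k$. In a basis that fits the flag $U\subseteq U^\bot$, we have $\calS\subseteq\calW\bullet\calC$, where $\calW$ and $\calC$ are the spaces of the corresponding blocks. Theorem \ref{theo:dim} gives $\dim\calC\leq\delta_{n-2k}$. Applied in size $2k$ to the first construction, it also gives $\dim\calW\leq\omega_k$. By \eqref{eq:wing}, both bounds are attained and $\calS=\calW\bullet\calC$.

In particular $S\supseteq\calH(V/U^\bot)$. As $e>0$, a vector that is isotropic for all the forms in $\calS$ must lie in $U^\bot$. So any two adapted subspaces are orthogonal, and their sum is adapted. Hence there is a greatest adapted subspace. The adapted subspaces for $\calC$ correspond to those for $\calS$ that include $U$, so $\calC$ is irreducible exactly when $U$ is the greatest one. This proves (a).

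For (b), we need a reducibility criterion and a lemma on linear maps.

\begin{lemme}\label{lem:adapted}
Let $U$ be a subspace of dimension $k\leq n/2$. If the restrictions to $V\times U$ of the elements of $S$ form a space of dimension at most $\omega_k$, then $U$ is adapted.
\end{lemme}

\begin{proof}
By \eqref{eq:wing}, $S_U$ has codimension at most $c_{n-2k}$ in $\calH(V/U)$. Let $b\in\calS$, and let $E$ be as in Lemma \ref{lem:red}. The image of $S_U$ under the surjection $\calH(V/U)\to\calH(E)$ has codimension at least $c_{\dim E}$. Now $\dim E\geq n-2k$, and $(c_m)$ is strictly increasing because $e>0$. Hence $U\subseteq U^{\bot_b}$, and $S$ contains every form of $\calH(V/U)$ that vanishes on $U^{\bot_b}\times U^{\bot_b}$.

Suppose that $b_1\in\calS$ and $v\in U^{\bot_{b_1}}\smallsetminus U^{\bot_b}$. Take a basis of $V/U$ that contains the class of $v$ and a basis of $E$. Define $s\in\calH(V/U)$ by $s(\cdot,v)=b_1(\cdot,v)$, with zero entries outside the row and column of $v$. Then $s\in S$ and $b_1-s$ is degenerate, a contradiction.
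\end{proof}

\begin{lemme}\label{lem:linear}
Let $n\geq2$. Let $A:V\to V$ be $\F$-linear, and assume that $v\mapsto v\cdot Av$ is a non-zero map into $T$.
\begin{enumerate}[(i)]
\item The algebra $D$ is a composition algebra, and $Av=Pv+v\alpha$ for some $D$-linear $P$ and some $\alpha\in D^-$.
\item If $T$ includes no space $u\cdot V$ with $u\neq0$, then the coordinates of the polynomial map $v\mapsto v\cdot Av$ have no non-constant common factor.
\end{enumerate}
\end{lemme}

\begin{proof}
(i) Let $v$ be generic. By \eqref{eq:G}, $Av\notin vD$. Since $v\cdot(A(va)\overline a)=(va)\cdot A(va)\in T$, we also get
\begin{equation}\label{eq:semi}
\forall a\in D,\quad A(va)\,\overline a\in(Av)\F\oplus vD^-.
\end{equation}
So $A(va)\equiv(Av)g(a)$ modulo $vD$, where $g:D\to D$ is $\F$-linear, $g(1)=1$ and $g(a)\overline a\in\F$. Replacing $a$ with $1+a$ shows that $g(a)+\overline a\in\F$. Thus every element of $D$ has degree at most $2$ over $\F$, and it is classical that $D$ is then a composition algebra. By (N), both $g(a)-a$ and $(g(a)-a)\overline a$ lie in $\F$, whence $g(a)=a$.

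Let $(a_1,\dots,a_d)$ be a standard basis $(1)$, $(1,i)$ or $(1,i,j,ij)$ of $D$, and set $Pv:=\frac1d\sum_rA(va_r)a_r^{-1}$. Multiplication by a basis element permutes the basis up to scalars, so $P$ is $D$-linear. Moreover $Av-Pv\in vD$ for generic $v$. By Lemma \ref{lem:scalar}, $Av=Pv+v\alpha$ for a constant $\alpha$.

We absorb the central part of $\alpha$ into $P$. Then either $\alpha=0$, or $\alpha$ is a pure quaternion. If $\epsilon=1$, pure quaternions lie in $D^-$. If $\epsilon=-1$, then $D^-=\F$, and \eqref{eq:semi} shows that the pure quaternion $a\alpha\overline a-a\overline a\alpha$ lies in $\F$ for all $a$. So $\alpha$ is central, and $\alpha=0$.

(ii) We have $v\cdot Av=v\cdot Pv$. If there is a common quadratic factor, all these forms are collinear. For generic $v$, polarization then gives $w\cdot Pv\in v\cdot V$ for all $w$. So $Pv$ is in the radical of every form of $\calH(V/vD)$. This is impossible, as $e>0$ and $Pv\notin vD$.

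If there is a common linear factor $\varphi$, then $Pv\in vD^-$ on $\Ker\varphi$. If $d>1$, every line $vD$ meets $\Ker\varphi$ non-trivially, so $Pv\in vD$ for all $v$, which is false. If $d=1$, then $D^-=\{0\}$, so $Pv=u\varphi(v)$ for some $u\neq0$, and $u\cdot V\subseteq T$.
\end{proof}

From now on, $\calS$ is irreducible and $n\geq4$. For generic $x$, set $\Pi:=\Pi_x$ and $V':=V/\Pi$, and write $v'$ for the class of $v$. Let $T'$ be the annihilator of $S_\Pi$ in the dual of $\calH(V')$. It is the image of $T$ under restriction, and restriction takes $v\cdot w$ to $v'\cdot w'$. By Lemma \ref{lem:generic}, $T'$ is attached to an optimal space on $V'$. As $\dim V'\geq2$, we can apply \eqref{eq:G} and Lemma \ref{lem:linear} to it.

\medskip\noindent\textbf{Step 1: For generic $x$, $T'$ includes no space $u'\cdot V'$ with $u'\neq0$}\\
Let $U$ be the span of the values of $Y$. If $U\neq V$, we take $x\notin U$. Suppose that $u'\cdot V'\subseteq T'$. Then $z'\cdot u'a\in T'$ for all $z\in V$ and $a\in D$. So \eqref{eq:G} for $T'$ forces $d=1$, and hence $D^-=\{0\}$. It also forces $Y(z)'\in u'\F$ for generic $z$, hence for all $z$. Thus $U$ lies in the $3$-dimensional space $\Pi+u\F$. It follows that $U\neq V$, so $x\notin U$ and $\dim U\leq2$.

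If $\dim U=1$, then $S$ vanishes on $V\times U$. If $\dim U=2$, write $Y=u_1f_1+u_2f_2$ with linearly independent polynomials $f_1,f_2$. Every $s\in S$ satisfies $f_1(z)s(z,u_1)+f_2(z)s(z,u_2)=0$. Divide $f_1$ and $f_2$ by their greatest common divisor. The pair of linear forms $(s(\cdot,u_1),s(\cdot,u_2))$ is then a scalar multiple of $(f_2,-f_1)$. As $\omega_1=0$ and $\omega_2=1$, Lemma \ref{lem:adapted} contradicts irreducibility in both cases.

We will use the following consequence:
\begin{equation}\label{eq:stable}
\text{if $A$ is $\F$-linear and $v'\cdot(Av)'\in T'$ for all $v\in V$, then $A\Pi\subseteq\Pi$.}
\end{equation}
Indeed, replacing $v$ with $v+w$, where $w\in\Pi$, gives $V'\cdot(Aw)'\subseteq T'$.

\medskip\noindent\textbf{Step 2: Normalizing the first-order term}\\
Fix a generic $x$ and put $A:=Y_1$. We may replace $Y(x+v)$ with
$$Y(x+v)(1-\mu(v))-(x+v)\alpha(v),$$
where $\mu:V\to\F$ is linear and $\alpha:V\to D^-$ is polynomial. This preserves $\Pi$, the relations \eqref{eq:taylor}, and \eqref{eq:G} at $x$.

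By \eqref{eq:taylor}, $v'\cdot Y_j(v)'\in T'$ for all $j$. So by \eqref{eq:stable}, $A$ induces an $\F$-linear map $A'$ on $V'$. If $v'\cdot A'v'$ vanishes identically, Lemma \ref{lem:scalar} and a change with constant $\alpha$ let us assume $A'=0$. Otherwise, Lemma \ref{lem:linear} and such a change let us assume that $A'$ is $D$-linear.

Suppose that, for some $j\geq1$, we have $Y_j(v)=x\beta(v)+y\gamma(v)$ for all $v$, with $\beta(v),\gamma(v)\in D$. Abbreviate these to $\beta$ and $\gamma$. By \eqref{eq:rules}, and by \eqref{eq:taylor} with $j=0$,
$$v\cdot Y_j(v)=\epsilon\,x\cdot v\overline\beta+(v\overline\gamma)\cdot y\equiv x\cdot\bigl(\epsilon v\overline\beta-A(v\overline\gamma)\bigr)\pmod T.$$
Then \eqref{eq:taylor} and \eqref{eq:G} give $Y_{j+1}(v)+\epsilon v\overline\beta-A(v\overline\gamma)\in\Pi$. As $v'\cdot Y_{j+1}(v)'\in T'$, we deduce that
\begin{equation}\label{eq:key}
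\forall v\in V,\quad v'\cdot\bigl((A'v')\,\overline{\gamma(v)}-\epsilon\,v'\,\overline{\beta(v)}\bigr)\in T'.
\end{equation}

Assume that $A'=0$. Then \eqref{eq:key} applies with $j=1$, and \eqref{eq:G} for $T'$ gives $\beta(v)\in D^-$ for generic $v$, hence for all $v$. Relation \eqref{eq:taylor} with $j=0$ becomes $v\cdot y+x\cdot y\gamma(v)\in T$. So, for $s\in S$, the map $s(\cdot,y)$ is determined by $s(x,y)$, which has trace zero. As $\omega_1=d-1$, Lemma \ref{lem:adapted} shows that $yD$ is adapted, a contradiction.

Hence $A'$ is $D$-linear and $v'\cdot A'v'$ does not vanish identically.

\medskip\noindent\textbf{Step 3: Removing the second-order term}\\
By \eqref{eq:G} for $T'$, we have $v'\cdot Y_2(v)'=\mu(v)\,v'\cdot A'v'$ for a rational function $\mu$ on $V$. By Step 1 and Lemma \ref{lem:linear}(ii), $\mu$ is a polynomial, hence a linear form. Multiplying $Y(x+v)$ by $1-\mu(v)$ does not change $A'$, and it yields $v'\cdot Y_2(v)'=0$. So $Y_2(v)'=v'\alpha(v)$ with $\alpha(v)\in D^-$ whenever $v'\neq0$.

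Let $v_1,v_2\in D$ be the first two coordinates of $v'$ in a basis of $V'$. Both $v_1\alpha(v)$ and $v_2\alpha(v)$ are polynomial in $v$. So $\alpha$ is rational, and its denominator divides the norms of both $v_1$ and $v_2$. These are polynomials in disjoint sets of variables. Hence $\alpha$ is polynomial, and by homogeneity it is $\F$-linear. Subtracting $(x+v)\alpha(v)$ from $Y(x+v)$ does not change $A'$, and it yields $Y_2(v)\in\Pi$ for all $v$.

Now \eqref{eq:key} applies with $j=2$. By \eqref{eq:G} for $T'$, we get $\gamma(v)\in\F$ and $\beta(v)\in D^-$ for generic $v$, hence for all $v$. Thus $x\cdot Y_2(v)\in T$, and \eqref{eq:taylor} with $j=1$ gives $v\cdot Av\in T$ for all $v$.

Call a $D$-linear map $P$ \emph{admissible} if $v\mapsto v\cdot Pv$ is a non-zero map into $T$. In that case $S\subseteq\calA_P$. By Lemma \ref{lem:linear}(i), we have proved that $D$ is a composition algebra and that an admissible map exists.

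\medskip\noindent\textbf{Step 4: Some admissible map has its square in $\F^\times$}\\
We first show that every admissible map $P$ is invertible. Let $U:=\im P$ and $k:=\dim U>0$. For $s\in S$, the map $(v,w)\mapsto s(v,Pw)$ is a skew-Hermitian form on $V/\Ker P$, and such forms make up a space of dimension $\omega_k$. So Lemma \ref{lem:adapted} gives $k>n/2$.

Suppose that $k<n$. For generic $x$, we have $x\notin U$ and $\Pi_x=xD+(Px)D$. By \eqref{eq:stable}, $P^2x\in\Pi_x\cap U=(Px)D$. By Lemma \ref{lem:scalar}, $P$ acts on $U$ as a central scalar $\lambda$, and $\lambda\neq0$ as $k>n/2$. If $\lambda\in D^-$, then $P-\lambda$ is admissible with rank $n-k<n/2$, which we have excluded. Otherwise $P+\epsilon\overline\lambda$ is invertible, and $s(u,(P+\epsilon\overline\lambda)w)=0$ for all $s\in S$, $u\in U$ and $w\in V$. Then every line of $U$ is adapted by Lemma \ref{lem:adapted}. So $k=n$.

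Let $P$ be admissible. Put $R:=P^3$ if $\epsilon=1$, and $R:=P^2$ if $\epsilon=-1$. Then $\calA_P\subseteq\calA_R$, so $v\cdot Rv\in T$ for all $v$. By Lemma \ref{lem:adapted}, $T$ includes no space $u\cdot V$ with $u\neq0$. So \eqref{eq:G} and Lemma \ref{lem:linear}(ii) give $v\cdot Rv=\mu\,v\cdot Pv$ with $\mu\in\F$ constant. By Lemma \ref{lem:scalar}, $R-\mu P$ is a central element of $D^-$. By (N), it is zero if $\epsilon=1$, and it lies in $\F=D^-$ if $\epsilon=-1$. In the latter case we replace $P$ with $P-\mu/2$. In both cases $P$ is admissible and $P^2=\kappa\in\F^\times$.

\medskip\noindent\textbf{Step 5: Proving that $\calS$ is of nonisotropic type}\\
Put $\iota:=1$ if $\kappa=\lambda^2$ for some $\lambda\in D^-$, and $\iota:=0$ otherwise. Such a $\lambda$ cannot be central, since $P-\lambda$ and $P+\lambda$ would be admissible with product zero. So $\iota=1$ implies $(d,e)=(4,1)$.

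\emph{Claim.} If $R$ is an endomorphism of an $m$-dimensional space with $R^2=\kappa$, then $\dim\calA_R\leq\delta_m+\iota$. If $\iota=0$ and equality holds, then $R$ is balanced.

The case $m=0$ is trivial. For $m=1$, note that $v\cdot Rv$ annihilates $\calA_R$, and that it is non-zero for $v\neq0$ if $\iota=0$. Let $m\geq2$. If $R$ stabilizes every line, it is a central scalar outside $D^-$, so $\calA_R=\{0\}$ whereas $\delta_m>0$. Otherwise take $v$ with $Rv\notin vD$. The plane $vD+(Rv)D$ is stable under $R$. It has a stable complement, obtained by replacing a projector $\pi$ onto it with $\frac12(\pi+R\pi R^{-1})$. Let $R'$ be the map induced on the quotient. The forms of $\calA_R$ with $v$ in their radical are those of $\calA_{R'}$. Since $v\cdot Rv\neq0$, we get $\dim\calA_R\leq\delta_m-\delta_{m-2}+\dim\calA_{R'}$. The claim follows by induction.

Fix $b\in\calS$, and consider the quadratic form $f(v):=\ell(v\cdot Pv)=\Tr b(v,Pv)$. Let $x$ be \emph{any} vector with $Px\notin xD$, and put $\Pi:=xD+(Px)D$. Then $S_{xD}=S_\Pi\subseteq\calA_{P'}$, where $P'$ is induced by $P$ on $V/\Pi$. By \eqref{eq:tau} and the claim, $\tau(x)\leq1+\iota$.

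If $\iota=1$, the pairs $(s(x,x),s(x,Px))$, for $s\in S$, therefore fill a subspace of $D^+\times D$ of dimension at least $3$. On a plane, two rank $1$ forms with distinct radicals have a non-degenerate sum, so a linear space of degenerate forms has dimension at most $e=1$. Hence some $s\in S$ is non-degenerate on $\Pi$, and so is $b+ts$ for some $t\in\F$. Then Lemma \ref{lem:red} gives $\dim S_\Pi\leq\delta_{n-2}$, and \eqref{eq:tau} gives $\tau(x)=1$.

So $\tau(x)=1$ in both cases, and $f(x)\neq0$ by Lemma \ref{lem:dual}. In particular $f\neq0$, and every zero $u$ of $f$ satisfies $Pu\in uD$.

Suppose that some zero $u$ of $f$ is not in the radical of $f$. For generic $v$, the line $v+u\F$ contains a zero of $f$, so $Pv\in vD+uD$. By Lemma \ref{lem:scalar}, $P$ induces a central scalar on $V/uD$. As in the proof of the claim, this gives $S_{uD}=\{0\}$. That contradicts \eqref{eq:tau}, because $\delta_{n-2}>0$. Hence the zeros of $f$ form its radical.

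If $\kappa=\lambda^2$ with $\lambda\in D^-$, the vectors $u=Pv\pm v\lambda$ satisfy $Pu=\pm u\lambda$, so they are zeros of $f$. They span $V$ over $\F$, which contradicts $f\neq0$. Thus $\iota=0$. By the claim, $S=\calA_P$ and $P$ is balanced.

Finally, define $b_0(v,w):=\frac12\bigl(b(v,w)+\epsilon\kappa^{-1}b(Pv,Pw)\bigr)$. Then $b-b_0\in\calA_P$, so $b_0$ belongs to $\calS$ and is non-degenerate. The polar form of $f$ is $(v,w)\mapsto2\Tr b_0(v,Pw)$, so $f$ has zero radical. Therefore $f$ is nonisotropic, and Theorem \ref{theo:structure} is proved.

\section{Open questions and comments}\label{sec:open}

We have not classified the irreducible optimal spaces of size $2$ or $3$. In size $3$ they need not satisfy any algebraic condition. Take a prime $p$, and integral symmetric $3$-by-$3$ matrices $A_0,A_1,A_2$ whose reductions modulo $p$ represent a basis of the space of forms $(x,y)\mapsto\Tr(axy)$ on $\F_{p^3}$, with $a\in\F_{p^3}$. Every non-trivial rational combination of the $A_i$ is invertible, so $A_0+\mathbb{Q}A_1+\mathbb{Q}A_2$ is optimal. Its translation vector space has no non-zero singular element, so it is irreducible and not of nonisotropic type. Such triples are Zariski-dense among all the triples of symmetric matrices. For symmetric matrices of size $3$, problem (2) is thus an arithmetic one: it asks which determinantal affine cubic curves have no point over $\F$.

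For fixed $n$ and $d$, Theorem \ref{theo:structure} is a first-order statement. By taking ultraproducts, it also holds over all large enough finite fields of odd order, and there the block $\calC$ always has size at most $3$. We do not know whether it holds over the small ones, nor what replaces it in characteristic $2$.

Problem (1) remains open in two cases, both in characteristic $2$: symmetric matrices over $\F_2$, and symmetric elements of non-split algebras with an involution of the first kind.

\end{document}
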